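\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}

\begin{document}

\parindent0cm
\parskip0.8ex

\title[Triple-Point Defective Surfaces]{Triple-Point Defective
  Surfaces via Zariski Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chiantini and Markwig proved that a triple-point defective pair
  $(S,L)$ is a scroll if $L$ and $L-K$ are very ample and
  $(L-K)^2>16$. We give a short proof, in which $L-K$ only has to be
  nef. For ample $L-K$ we also show that the fibre through a general
  point $p$ occurs exactly twice in the fixed part of $|L-3p|$, with
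  one exception, a quartic scroll.
\end{abstract}

\maketitle

Throughout, $L$ is a very ample divisor on a smooth complex projective
surface $S$ with canonical divisor $K$, and we put
\[
  H=L-K.
\]
A triple point at $p\in S$ amounts to six linear conditions on $|L|$.
The pair $(S,L)$ is called \emph{triple-point defective} if, for
general $p$,
\[
  \dim|L-3p|>\max\{-1,\dim|L|-6\}.
\]

Chiantini and Markwig classified these pairs in \cite{CM07,CM08},
assuming that $H$ is very ample and $H^2>16$. They list the complete
intersections contained in the equimultiplicity scheme of a triple
point, attach a Bogomolov unstable bundle to such a subscheme, and
study case by case the fixed and moving parts of the resulting family
of divisors. Surfaces with two elliptic fibrations survive this
analysis, and are excluded in \cite{CM08} by means of the
Enriques--Kodaira classification and a standard basis computation. The
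later paper \cite{CM10} also proceeds through equimultiplicity schemes
and unstable bundles, and allows $H$ to be ample and base-point-free.

The proof below needs neither these schemes, nor Bogomolov's theorem,
nor the classification of surfaces. We blow up one very general point
$p$, and the vanishing theorem for the Zariski decomposition gives a
negative definite divisor $D$. We never determine $D$. It is enough to
pick \emph{one} component $\Gamma$ with $D.\Gamma<0$, because
Riemann--Roch on $\Gamma$ shows that its image in $S$ is a line.

The results are as follows.

\begin{theorem}\label{thm:main}
  Let $(S,L)$ be triple-point defective, with $L$ very ample, $L-K$
  nef and $(L-K)^2>16$. Then $S$ is a geometrically ruled surface
  $\pi:S\to Y$ whose fibres $f$ satisfy $L.f=1$.
\end{theorem}

In particular $S$ has Picard number two, so every ruling of $S$ is
minimal. The ruling is unique unless $S=\pp^1\times\pp^1$, where we
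always take one with $L.f=1$. As in \cite[V.2]{Har77} we write
$S=\pp(\ke)$ with $\ke$ normalized, $\mathfrak e=\det\ke$, and $C_0$
for a section with $\ko_S(C_0)\cong\ko_{\pp(\ke)}(1)$. The fibre
through $p$ is denoted by $f_p$.

\begin{theorem}\label{thm:main2}
  In the situation of Theorem \ref{thm:main} we have
  $L\sim C_0+\pi^*\mathfrak b$ with $\mathfrak b+\mathfrak e$ very
  ample on $Y$, and for general $p$ the fixed part of $|L-3p|$
  contains $2f_p$.

  If $L-K$ is ample, then the multiplicity of $f_p$ in the fixed part
  is exactly two, unless $(S,L)=(\F_2,C_0+3f)$, where it is three.
\end{theorem}

These statements contain both main theorems of \cite{CM08} and the
main theorem of \cite{CM10}, with one necessary correction. Those
papers assert that the multiplicity is always exactly two, and Example
\ref{ex:quartic} shows that the exception does occur under their
hypotheses.

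Several ingredients are borrowed. Replacing Reider's vector bundles
\cite{Rei88} by the Zariski decomposition on a blow-up is Sakai's
method \cite{Sak90}, which builds on \cite{Miy80}. Lemma
\ref{lem:sakai} is a version of his key statement; compare also
\cite[Thms.~1.2 and 1.3]{Eno20}. The Hodge index estimate in Lemma
\ref{lem:components} is the usual one in Reider's method, see
\cite{Rei88,BFS89,CM10}. Lemma \ref{lem:general}(a) is a special case
of the bounds of Ein--Lazarsfeld \cite{EL93} and Xu
\cite[Lemma~1]{Xu95}, see also \cite{KSS08}. We include proofs of all
three. What we add is the choice of $\Gamma$ and its combination with
Lemma \ref{lem:general}(b), which together replace the case analysis.

In Section \ref{sec:general} we choose the point $p$. Theorem
\ref{thm:main} is proved in Section \ref{sec:blowup}, and Theorem
\ref{thm:main2} in Section \ref{sec:scrolls}.


\section{Curves Through a Very General Point}\label{sec:general}

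A property holds at a \emph{very general} point if it holds outside a
countable union of proper Zariski closed subsets of $S$. Such a union
contains no non-empty open set. A \emph{negative curve} is an integral
curve of negative self-intersection.

We recall one classical fact. A line bundle $W$ on a smooth projective
curve $C$ has only finitely many inflection points, as they are zeros
of a non-zero Wronskian (see \cite[VII.4]{Mir95}). Thus all but
finitely many $q\in C$ satisfy
\begin{equation}\label{eq:flex}
  h^0\big(C,W(-jq)\big)=\max\{0,\,h^0(C,W)-j\}
  \quad\text{for all } j\geq0.
\end{equation}

\begin{lemma}\label{lem:general}
  If $p\in S$ is very general, then every integral curve $C$ through
  $p$ has the following properties.
  \begin{enumerate}
  \item[(a)] $C^2\geq0$, and $C^2\geq3$ if $C$ is singular at $p$.
  \item[(b)] Suppose that $C^2=0$. Then $C$ is smooth and
    $\ko_C(C)\cong\ko_C$. Moreover, if $j\in\mathbb Z$ and $R$ is a
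    (possibly empty) sum of negative curves with $R.C<H.C$, then the
    line bundle $\ko_C(R-H)\otimes\ko_C(jp)$ has $h^0=0$ or $h^1=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Partition the locus of integral curves in the Hilbert scheme of $S$
  into countably many smooth irreducible locally closed subvarieties
  $T$. It suffices to treat one family $(C_t)_{t\in T}$, and we may
  discard countably many proper closed subsets of $S$. If $T$ is a
  point, we discard the corresponding curve. If $\dim T>0$, then
  $C_t^2=C_t.C_{t'}\geq0$ for $t'\neq t$. This also shows that there
  are only countably many negative curves.

  (a) If the singular points of the curves $C_t$ are not dense in $S$,
  we discard their closure. Otherwise generic smoothness gives a small
  ball $U\subset S$ and a holomorphic map $\tau:U\to T$ such that
  $C_{\tau(q)}$ is singular at $q$. An integral curve has finitely
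  many singular points, so $\tau$ has finite fibres and is an
  immersion at some point $q_0$. Put $C=C_{\tau(q_0)}$. The image of
  $d\tau_{q_0}$ is a two-dimensional subspace of $H^0(C,\ko_C(C))$,
  the tangent space of the Hilbert scheme.

  If $F(q,z)=0$ is a local equation of $C_{\tau(q)}$, the sections in
  this subspace are locally the derivatives $\partial_qF(q_0,z)|_C$.
  They vanish at $z=q_0$, since differentiating $F(q,q)=0$ gives
  \[
    \partial_qF(q_0,q_0)=-\partial_zF(q_0,q_0)=0.
  \]
  Some non-zero section in the subspace vanishes at a second point of
  $C$ as well. Its zero at the singular point $q_0$ counts at least
  twice, so $C^2\geq3$. This number is constant in the family.

  (b) If $C_t^2=0$, the curves $C_t$ are pairwise disjoint, so the
  total space $\kc$ of the family maps injectively to $S$. Hence $T$
  is a curve and $\kc\to S$ is birational, and thus an open immersion
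  by Zariski's Main Theorem. After discarding finitely many $C_t$, the
  morphism $\kc\to T$ is smooth, and its fibres have trivial normal
  bundle.

  Fix one of the countably many pairs $(R,j)$. By semicontinuity on
  $\kc\times_T\kc\to\kc$, the points of $\kc$ at which the last
  assertion fails form a closed subset. We can discard its closure
  once we find a point outside it. On a fibre $C$ the bundle
  $W=\omega_C(H-R)$ is non-special, as $(H-R).C>0$. Take $q\in C$ as
  in \eqref{eq:flex}. Then $W(-jq)$ has $h^0=0$ or $h^1=0$, by
  \eqref{eq:flex} and Riemann--Roch if $j\geq0$, and by its degree if
  $j<0$. The same then holds for its Serre dual
  $\ko_C(R-H)\otimes\ko_C(jq)$.
\end{proof}


\section{The Blown-Up Surface}\label{sec:blowup}

We use two elementary facts on divisors on a surface. By Riemann--Roch,
a divisor is big if it has positive self-intersection and meets some
nef class positively. A big divisor meets every non-zero nef class
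positively, being the sum of an ample and an effective
$\mathbb Q$-divisor. The main external input is the following standard
theorem.

\begin{theorem}[Zariski \cite{Zar62}, Miyaoka \cite{Miy80}]
  \label{thm:vanishing}
  A big divisor $M$ on a smooth complex projective surface $X$ is a
  sum $M=P+N$ of $\mathbb Q$-divisors, where $P$ is nef and big,
  $N\geq0$, and the components of $N$ are orthogonal to $P$ and have a
  negative definite intersection matrix. Moreover,
  \[
    h^1\big(X,K_X+M-\lfloor N\rfloor\big)=0.
  \]
\end{theorem}

The last assertion is Kawamata--Viehweg vanishing for
$K_X+\lceil P\rceil$, which on a surface needs no normal crossing
hypothesis (see also \cite[Section~1.1]{Eno20}).

Now let $(S,L)$ be as in Theorem \ref{thm:main}. Fix a point $p$ as in
Lemma \ref{lem:general} with $\dim|L-3p|>\dim|L|-6$. Let
$\sigma:X\to S$ be the blow-up of $p$, with exceptional curve $E$, and
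put
\[
  M=\sigma^*H-4E,\qquad\text{so that}\qquad K_X+M=\sigma^*L-3E.
\]
Since $M^2=H^2-16>0$ and $M.\sigma^*H>0$, the divisor $M$ is big. As
$h^0(\ko_{3E})=6$, our choice of $p$ means that the restriction map
$H^0(X,\sigma^*L)\to H^0(\ko_{3E})$ is not surjective. Hence
\begin{equation}\label{eq:h1}
  h^1(X,K_X+M)\neq0.
\end{equation}

\begin{lemma}\label{lem:sakai}
  There is an effective divisor $D\neq0$ on $X$ such that
  \begin{enumerate}
  \item[(a)] the components of $D$ have a negative definite
    intersection matrix,
  \item[(b)] $h^0\big(\Gamma,\ko_\Gamma(D-M)\big)\neq0$ for every
    irreducible component $\Gamma$ of $D$,
  \item[(c)] $(D-M).D\geq0$, and $M-2D$ is big.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Theorem \ref{thm:vanishing} we can choose a minimal divisor $D$
  with
  \[
    0\leq D\leq\lfloor N\rfloor
    \qquad\text{and}\qquad h^1(X,K_X+M-D)=0.
  \]
  Then (a) holds, and $D\neq0$ by \eqref{eq:h1}. For a component
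  $\Gamma$ of $D$ consider
  \[
    0\to\ko_X(K_X+M-D)\to\ko_X(K_X+M-D+\Gamma)
    \to\omega_\Gamma(M-D)\to0.
  \]
  The first term has $h^1=0$, and by minimality the second has
  $h^1\neq0$. So the third has $h^1\neq0$, which is (b) by Serre
  duality on $\Gamma$.

  By (b) we have $(D-M).\Gamma\geq0$ for every component, so
  $(D-M).D\geq0$. Finally, $M-2D$ is big because $(M-2D).P=P^2>0$ and
  \[
    (M-2D)^2=M^2+4(D-M).D>0.\qedhere
  \]
\end{proof}

Write $D=\sigma^*B-kE$, where $B=\sigma_*D\geq0$ and $k\in\mathbb Z$.
As $M-2D$ is big,
\begin{equation}\label{eq:nef}
  H.A>2B.A\quad\text{for every non-zero nef class $A$ on $S$.}
\end{equation}

\begin{lemma}\label{lem:components}
  Every irreducible component $C$ of $B$ through $p$ is smooth at $p$
  and satisfies $C^2=0$.
\end{lemma}

\begin{proof}
  The inequality $(D-M).D\geq0$ reads
  \[
    H.B-B^2\leq k(4-k)\leq4.
  \]
  If $H.B\geq8$, the Hodge Index Theorem and \eqref{eq:nef} with $A=H$
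  give the contradiction
  \[
    B^2\leq\frac{(H.B)^2}{H^2}<\frac{H.B}{2}\leq H.B-4.
  \]
  Thus $0\leq H.C\leq H.B\leq7$, and the Hodge Index Theorem yields
  $C^2\leq49/17<3$. By Lemma \ref{lem:general}(a), $C$ is smooth at
  $p$ and $C^2\geq0$. Its strict transform is a component of $D$, so
  $C^2-1<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Since $D^2<0$, some component $\Gamma$ of $D$ has $D.\Gamma<0$. By
  Lemma \ref{lem:sakai}(b),
  \[
    M.\Gamma\leq D.\Gamma\leq-1.
  \]
  But $M$ has non-negative degree on $E$ and on all curves disjoint
  from $E$. So $\Gamma$ is the strict transform of a curve $C$ through
  $p$. By Lemmas \ref{lem:components} and \ref{lem:general}(b), $C$ is
  smooth, say of genus $g$, with trivial normal bundle. Identifying
  $\Gamma$ with $C$ we have $\ko_\Gamma(E)=\ko_C(p)$ and
  $\ko_\Gamma(\Gamma)=\ko_C(-p)$.

  Let $a$ be the multiplicity of $\Gamma$ in $D$, and let $R$ be the
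  part of $B$ formed by the components that miss $p$. These are
  negative curves by Lemma \ref{lem:sakai}(a). All components of
  $D-\sigma^*R$ have self-intersection $-1$, by Lemma
  \ref{lem:components} and because $E^2=-1$. They are pairwise
  disjoint, since the sum of two of them has negative square.
  Therefore
  \[
    \ko_\Gamma(D-M)\cong\ko_\Gamma(a\Gamma+\sigma^*R-M)
    \cong\ko_C(R-H)\otimes\ko_C\big((4-a)p\big).
  \]
  The curve $C$ is nef, so \eqref{eq:nef} gives
  $H.C>2B.C\geq R.C\geq0$, and Lemma \ref{lem:general}(b) applies to
  this line bundle. It has $h^0\neq0$ by Lemma \ref{lem:sakai}(b),
  hence $h^1=0$. By Riemann--Roch,
  \[
    1\leq\chi\big(\ko_\Gamma(D-M)\big)
    =D.\Gamma-(H.C-4)+1-g\leq4-H.C-g.
  \]
  On the other hand $L.C=2g-2+H.C>2g-2$ by adjunction, so
  \[
    h^0\big(C,\ko_C(L)\big)=H.C+g-1\leq2.
  \]
  As $L$ is very ample, it embeds $C$ as a line.

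  A smooth rational curve of self-intersection zero is a fibre of a
  morphism $\pi:S\to Y$ onto a smooth curve
  \cite[Prop.~V.4.3]{BHPV04}. Every fibre of $\pi$ has degree $L.C=1$
  and is therefore a reduced line. Thus $S$ is geometrically ruled.
\end{proof}

\begin{remark}
  Consider the product of two plane cubics in its Segre embedding,
  which needs a separate treatment in \cite{CM08}. Here $N$ is the sum
  of the strict transforms of the two cubics through $p$, and the
  bundle in Lemma \ref{lem:sakai}(b) would be
  $\ko_C(-L)\otimes\ko_C(3p)$ for one of these cubics $C$. It has a
  section only if $p$ is a flex of $C$. These are exactly the special
  points found in \cite{CM08}.
\end{remark}


\section{Scrolls}\label{sec:scrolls}

Let $\pi:S\to Y$ be geometrically ruled with $L.f=1$. As observed in
\cite{CM08}, the equalities $L.f_p=(L-f_p).f_p=1$ force $f_p$ to split
off twice from every curve in $|L-3p|$, so that
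\begin{equation}\label{eq:fixed}
  |L-3p|=2f_p+|L-2f_p-p|.
\end{equation}
The fibre may split off a third time.

\begin{example}\label{ex:quartic}
  Let $S=\F_2$ and $L=C_0+3f$, so that $C_0^2=-2$ and $H=3C_0+7f$.
  Both $L$ and $H$ are very ample by \cite[V.2.18]{Har77}, and we have
  $H^2=24$ and $\dim|L|=5$. Since $(C_0+f).C_0<0$, every curve in
  $|L-2f_p|=|C_0+f|$ is the union of $C_0$ and a fibre. For
  $p\notin C_0$, \eqref{eq:fixed} now gives
  \[
    |L-3p|=\{C_0+3f_p\}.
  \]
  So $(S,L)$ is triple-point defective, and $f_p$ has multiplicity
  three.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
  As $L.f=1$, we have $L\sim C_0+\pi^*\mathfrak b$ for some divisor
  $\mathfrak b$ on $Y$ by \cite[V.2.3]{Har77}. The restriction of $L$
  to $C_0\cong Y$ is $\mathfrak b+\mathfrak e$, which is therefore
  very ample. Together with \eqref{eq:fixed} this proves the first
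  part.

  Now let $H$ be ample. Let $g$ be the genus of $Y$, and put
  $V=\pi_*\ko_S(L)$ and $d=\deg V=L^2$, so that $S=\pp(V)$.
  Numerically $H\equiv3L-(2g-2+d)f$. Thus $H^2=3(d-4g+4)>16$, which
  gives $d\geq4g+2$. A quotient line bundle $Q$ of $V$ defines a
  section of $\pi$ of $L$-degree $\deg Q$. Its $H$-degree is positive,
  so
  \begin{equation}\label{eq:quotient}
    3\deg Q>2g-2+d\geq6g,\qquad\text{and hence}\qquad\deg Q\geq2g+1.
  \end{equation}

  Suppose that $3f_p$ lies in the fixed part of $|L-3p|$ for a Zariski
  dense set of points $p$. We have to show that $(S,L)$ is the pair of
  Example \ref{ex:quartic}. For such $p$, no curve in $|L-2f_p|$ cuts
  out the divisor $p$ on $f_p$. So the restriction map
  $H^0(S,L-2f_p)\to H^0(\ko_{f_p}(1))$ is not surjective, and
  \[
    h^1\big(Y,V(-3y)\big)=h^1(S,L-3f_p)\neq0,
    \qquad\text{where } y=\pi(p).
  \]
  By Serre duality there is a non-zero map $V\to\omega_Y(3y)$ for
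  infinitely many $y\in Y$. The target has degree $2g+1$, so the map
  is surjective by \eqref{eq:quotient}.

  If $g\geq1$, then $y\mapsto\omega_Y(3y)$ is finite-to-one, and $V$
  has three pairwise non-isomorphic quotient line bundles
  $Q_1,Q_2,Q_3$ of degree $2g+1$. The first two have different
  kernels, so $V\to Q_1\oplus Q_2$ is injective. It is an isomorphism
  since $d\geq4g+2$. But then $\operatorname{Hom}(V,Q_3)=0$, a
  contradiction.

  Hence $Y=\pp^1$ and $\ko(1)$ is a quotient of $V$. By
  \eqref{eq:quotient} we get $V\cong\ko(1)\oplus\ko(d-1)$ and
  $d\leq4$. Finally, $|L-3p|$ is non-empty by defectivity, so
  $h^0(V(-3))\neq0$ and $d=4$. That is, $(S,L)=(\F_2,C_0+3f)$.
\end{proof}


\end{document}
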